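# Lagrangian fibrations on Fujiki varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikulin orbifolds are the first case of the Fujiki varieties $S(G)^{[n]}$. We classify, up to deformation, the lagrangian fibrations on deformations of all Fujiki varieties of dimension at least six, and of all Fujiki fourfolds with cyclic group. For cyclic groups in dimension at least six we also determine the base and the polarisation type of every fibration.

## 1. Introduction

A lagrangian fibration on a compact symplectic variety determines a ray of nef classes, isotropic for the Beauville–Bogomolov–Fujiki form. For irreducible symplectic manifolds the converse, the SYZ conjecture, is now a theorem [EM, OAI]. It does not say how many families of fibrations a given deformation type carries. Markman [Ma2] answered that question for $K3^{[n]}$-type, and Onorati and Ríos Ortiz [OR] developed the singular theory. Nanni [Na] proved that Nikulin-type orbifolds carry exactly two families. We extend Nanni's theorem to the following varieties, due to Fujiki [Fu] and Menet [Me].

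**Definition 1.1.** Let $G\neq1$ be a finite abelian group acting faithfully and symplectically on a projective K3 surface $S$, and let $n\ge2$. Put
$$\mathcal G=\{(g_1,\dots,g_n)\in G^n:\ g_1\cdots g_n=1\}\rtimes\mathfrak S_n .$$
The *Fujiki variety* $S(G)^{[n]}$ is a $\mathbb Q$-factorial terminalisation of $Z=S^n/\mathcal G$. Its locally trivial Kähler deformations are the varieties *of type* $(G,n)$.

Type $(C_2,2)$ is Nikulin type. There are fourteen groups $G$, and the type does not depend on $S$ [Ni1]. Menet also allows non-abelian groups, and shows that they give no further types for $n\ge3$.

Let $E_i$ be the exceptional curves of the minimal resolution $\tilde S\to S/G$. Let $M\subset H^2(\tilde S,\mathbb Z)$ be the saturation of their span. Put $\mathcal A=M^*/M$, and $\nu(\mu)=-\mu^2\in\mathbb Q/2\mathbb Z$ for $\mu\in\mathcal A$. Call a pair $(\mu,k)\in\mathcal A\times\mathbb Z$ *admissible* if
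$$\nu(\mu)\equiv \frac{k^2}{2n-2}\pmod 2 .$$
For $G=C_2^3,C_2^4$ we require in addition that $\mu\ne0$, and that $k^2/(n-1)\equiv\operatorname{rk}M \pmod 8$ when $\mu=\frac12\sum E_i$.

**Theorem 1.2.** *Assume that $n\ge3$, or that $n=2$ and $|G|$ is odd. The deformation families of lagrangian fibrations on varieties of type $(G,n)$ are in bijection with the admissible pairs*
$$([\mu],k),\qquad [\mu]\in\mathcal A/O(M),\qquad 0\le k\le n-1 .$$
*A family contains a fibration induced by a genus one fibration on a deformation of $(S,G)$ if and only if $k=0$.*

Table 1 in Section 2.4 lists the orbits $[\mu]$, so the number of families is explicit for all $G$ and $n$. For example, write $n-1=j^2m_0$ with $m_0$ squarefree. For $G=C_2$ the number is
$$2\lfloor j/2\rfloor+2\quad(m_0\text{ odd}),\qquad\quad 2\lfloor j/2\rfloor+2+\lceil j/2\rceil\quad(m_0\text{ even}).\tag{1}$$
The same formula holds for the quotient of $S^{[n]}$ by a natural symplectic involution (Corollary 3.4).

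**Theorem 1.3.** *On fourfolds of type $(G,2)$ with $G$ cyclic, the number of deformation families of lagrangian fibrations is as follows.*

| order of $G$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| all families | 2 | 2 | 6 | 2 | 4 | 1 | 3 |
| induced by genus one fibrations | 2 | 2 | 3 | 2 | 4 | 1 | 1 |

The first column is the theorem of [Na], which we do not use.

**Theorem 1.4.** *In Theorem 1.2, let $G$ be cyclic. Let $d$ be the order of $k$ in $\mathbb Z/(2n-2)$ and let $h$ be the order of $d\mu$. The fibrations in the family $([\mu],k)$ have base $\mathbb P(1,1,h,\dots,h)$ and polarisation type $(1,\dots,1,|G|/h)$.*

Fourfolds with a non-cyclic group other than $C_3^2$ are not treated here.

The reduction to monodromy orbits of isotropic classes follows [Ma2, OR, Na]. We control the monodromy by viewing $S(G)^{[n]}$ as a cover of a contracted manifold of $K3^{[n]}$-type, and by using dense orbits of periods as in [Ve, BL]. Eichler's criterion does not apply to most of the lattices that occur. We replace it by strong approximation, keeping track of spinor norms in the manner of Miranda and Morrison [MM].

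### 1.1. Notation

We put $m=n-1$. Root lattices are negative definite, $U=\langle f_1,f_2\rangle$ is the hyperbolic plane, and $s_a$ is the reflection in $a$. For an even lattice $\Lambda$ we write $A_\Lambda=\Lambda^*/\Lambda$. The subgroup of $O(\Lambda)$ acting trivially on $A_\Lambda$ is $\tilde O(\Lambda)$. The subgroup preserving the orientation of maximal positive subspaces is $O^+(\Lambda)$.

If $\Lambda=U\oplus K$ and $y\in K_{\mathbb Q}$, we have the isotropic vector
$$e_y=f_1+y-\tfrac12y^2f_2 .$$
For $z\in K$, the Eichler transvection $t_z\in\tilde O(\Lambda)$ fixes $f_2$ and sends $e_y$ to $e_{y+z}$. Its determinant and spinor norm are trivial.

Let $R$ be the span of the $E_i$ and let $T=M^\perp\subset H^2(\tilde S,\mathbb Z)$. We identify $A_T$ with $\mathcal A$, so that $\nu$ is the discriminant form of $T$. Finally
$$L=T\oplus\mathbb Z\delta,\qquad \delta^2=-2m .$$
This lattice has rank at least five. All deformations are locally trivial.

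## 2. Preliminaries

### 2.1. Known results

We use the following facts about primitive symplectic varieties with $b_2\ge5$.

**(F1)** The monodromy group $\operatorname{Mon}^2$ has finite index in $O(H^2)$, and the period map is a local isomorphism. Marked varieties in one component of the moduli space with the same period are bimeromorphic. They coincide if the period is very general [BL, Theorem 1.1].

**(F2)** A crepant partial resolution of $W$ deforms along with $W$ over the Kuranishi space of $W$ [BL, Proposition 5.22]. So does a quasi-étale cover, because the family is topologically trivial and locally a product.

**(F3)** For projective $\mathbb Q$-factorial terminal varieties, birational maps induce parallel transport operators. Reflections in prime divisors of negative square are monodromy operators [BL, §6], [LMP].

**(F4)** Call a period *irrational* if its positive plane contains no nonzero rational vector. Its orbit under any arithmetic group is dense in the period domain [Ve].

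**(F5)** Two lagrangian fibrations on $\mathbb Q$-factorial terminal varieties are deformation equivalent if and only if a parallel transport operator matches their rays. Their bases are then isomorphic [OR, Theorems 3.2 and 3.3].

For manifolds of $K3^{[n]}$-type we use three more facts.

**(F6)** The monodromy group consists of the elements of $O^+(H^2)$ acting by $\pm1$ on the discriminant group. Bimeromorphic maps induce parallel transport operators. A Hodge parallel transport operator which maps some Kähler class to a Kähler class comes from an isomorphism. In the projective case, any Hodge parallel transport operator comes from a birational map after composition with reflections in prime exceptional divisors. The closed movable cone is a fundamental domain for these reflections on the positive cone [Ma1].

**(F7)** A $(1,1)$-class of square $-2$ and divisibility one, positive on some Kähler class, is effective [Ma1, Theorem 9.17].

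**(F8)** A primitive nef isotropic class is $\pi^*\mathcal O(1)$ for a lagrangian fibration $\pi$ over $\mathbb P^n$ [Ma2, Mat]. The fibration is principally polarised [Wi].

### 2.2. Fujiki varieties and examples of fibrations

The elements of $\mathcal G$ with fixed locus of codimension two are the conjugates of the involutions $(g,g^{-1},1,\dots,1)(12)$. Their conjugacy classes index the crepant divisors $D_a$ over $Z$. There is one class if $n\ge3$, and there are $[G:G^2]$ classes if $n=2$, where $G^2$ is the subgroup of squares. So the hypothesis of Theorem 1.2 says that there is a single $D_a$.

Let $Y'\to Z$ be the relative ample model of $-\sum D_a$, and let $Y\to Y'$ be a small $\mathbb Q$-factorialisation. Then $Y=S(G)^{[n]}$ and
$$H^2(Y,\mathbb Q)=T_{\mathbb Q}\oplus\bigoplus\mathbb QD_a .$$
If there is a single $D_a$, then $Y=Y'$.

The group $G\cong(G^n\rtimes\mathfrak S_n)/\mathcal G$ acts symplectically on $Y'$. The quotient $\bar X=Y'/G$ is crepant over $\operatorname{Sym}^n(S/G)$ and extracts only the Hilbert–Chow divisor. Let $X\to\bar X$ be a $\mathbb Q$-factorial terminalisation. It is birational to $\tilde S^{[n]}$, so it is smooth of $K3^{[n]}$-type by (F3). We have $H^2(X,\mathbb Z)=H^2(\tilde S,\mathbb Z)\oplus\mathbb Z\delta$. The exceptional divisors of $X\to\bar X$ have classes $E_i$, and $H^2(\bar X,\mathbb Q)=L_{\mathbb Q}$.

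By (F2) we obtain
$$Y_u\longrightarrow Y'_u\longrightarrow\bar X_u\longleftarrow X_u\qquad(u\in\mathcal D),$$
where $\mathcal D$ is a small open subset of the period domain of $L$. The first homology of $X\setminus\bigcup E_i$ is dual to $M/R\cong\hat G$. Hence $Y'_u$ is the maximal abelian quasi-étale cover of $\bar X_u$. By the Fujiki relations we can scale the form of $Y$ so that $L\to H^2(Y,\mathbb Q)$ is isometric.

**Example 2.1.** A $G$-equivariant genus one fibration $S\to\mathbb P^1$ induces a lagrangian fibration $Y\to(\mathbb P^1)^n/\mathcal G$, whose ray lies in $T_{\mathbb Q}$.

Every isotropic ray $\mathbb Q_{>0}\ell\subset T_{\mathbb Q}$ arises in this way after deforming $(S,G)$. Indeed, deform the pair to a very general period in the component of $\ell^\perp$ where $\ell$ lies in the closed positive cone. Then $\ell$ is orthogonal to all curves, so it is nef and defines a fibration. This fibration persists on nearby projective pairs in $\ell^\perp$. Relative ample models are local over $Z$, so the construction of $Y$ follows these deformations.

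If $G$ is cyclic, then
$$H^2(S,\mathbb Z)^G=T^*.\tag{2}$$
To see this, let $S^\circ$ be the locus where $G$ acts freely. The group $H^2(S^\circ/G,\mathbb Z)=H^2(\tilde S,\mathbb Z)/R$ surjects onto $H^2(S,\mathbb Z)^G$, because $H^3(G,\mathbb Z)=0$.

The fibre class on $S$ is primitive. So if $G$ is cyclic and $\ell\in T$ is primitive of divisibility $h$, then $G$ acts on $\mathbb P^1$ through a group of order $h$.

### 2.3. Monodromy

From now on we choose the projective surface $S$ with irrational period. Let $\Gamma\subset O^+(L)$ consist of the isometries acting on $A_L=\mathcal A\oplus\mathbb Z/2m$ through $O(M)\times\{\pm1\}$. By (F6), these are the restrictions to $L$ of the elements of $\operatorname{Mon}^2(X)$ that preserve $M$.

**Lemma 2.2.** *Assume that there is a single $D_a$. After shrinking $\mathcal D$, every isomorphism $Y_u\to Y_{u'}$ normalises $G$.*

*Proof.* Let $\operatorname{Aut}_0$ denote the group of automorphisms acting trivially on $H^2$. We first check that it is constant over $\mathcal D$; compare [HT] for the smooth case.

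By the local Torelli theorem, elements of $\operatorname{Aut}_0$ extend to all small deformations. So the finite group $\operatorname{Aut}_0(Y)\supset G$ embeds in $\operatorname{Aut}_0(Y_u)$. Conversely, by (F4) and (F1), there are arbitrarily small deformations of $Y_u$ that are birational to $Y$. They have the same $\operatorname{Aut}_0$ as $Y$, since a birational automorphism preserving an ample class is regular. Hence $\operatorname{Aut}_0(Y_u)=\operatorname{Aut}_0(Y)$.

The singular locus of $Y$ has codimension at least four. By linearisation and semicontinuity, having a fixed component of codimension two is therefore independent of $u$. Each $g\ne1$ in $G$ has such a component, coming from $\operatorname{Fix}(g)\times S^{n-1}$.

Now let $1\ne\alpha\in\operatorname{Aut}_0(Y)$ have such a component $F$. The symplectic form $\omega$ satisfies $\int_F(\omega\bar\omega)^{n-1}>0$, and its class comes from $Z$. So the image of $F$ in $Z$ has codimension two. The automorphism $\alpha$ descends to $Z$ and lifts to $S^n$. Some lift
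$$(g_1,\dots,g_n)\tau\in\operatorname{Aut}(S)^n\rtimes\mathfrak S_n$$
then fixes a subvariety of codimension two. This lift is symplectic, has finite order and normalises $\mathcal G$. Commutators with transpositions give $g_ig_j^{-1}\in G$ for all $i,j$. There are two cases.

- $\tau=1$ and exactly one $g_i$ is nontrivial. Then $\alpha\in G$.
- $\tau=(ij)$, $g_ig_j=1$, and the other $g_l$ are trivial. For $n\ge3$ the lift lies in $\mathcal G$, contradicting $\alpha\neq1$. For $n=2$, $\alpha$ is an involution.

Thus $G\setminus\{1\}$ is the set of elements of $\operatorname{Aut}_0(Y_u)$ which have a fixed component of codimension two and, when $n=2$, odd order. This description is intrinsic. ∎

**Proposition 2.3.** *Every element of $\Gamma$ extends to an element of $\operatorname{Mon}^2(Y)$. If there is a single $D_a$, then $\operatorname{Mon}^2(Y)=\Gamma$.*

*Proof.* By (F1), the elements of $\Gamma$ that extend form a subgroup $\Gamma_1$ of finite index. Let $\varphi\in\Gamma$. Choose an irrational $u\in\mathcal D$ with $u^\perp\cap L=\mathbb ZH$, where $H$ is ample on $\bar X_u$. By (F4), after composing $\varphi$ with an element of $\Gamma_1$, we have $u'=\varphi u\in\mathcal D$. Then $\varphi H$ is ample on $\bar X_{u'}$.

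Extend $\varphi$ to an element of $\operatorname{Mon}^2(X)$. By (F6), there is a product $w$ of exceptional reflections such that $w\varphi$ comes from a birational map $X_u\dashrightarrow X_{u'}$. Both $\varphi H$ and $w\varphi H$ are movable, so they are equal. As $w$ is trivial on the transcendental lattice, $w\varphi=\varphi$ on $L$.

The birational map identifies the ample models $\bar X_u$ and $\bar X_{u'}$ of $H$ and $\varphi H$. This isomorphism lifts to the maximal abelian quasi-étale covers, and gives a birational map $Y_u\dashrightarrow Y_{u'}$. By (F3), $\varphi\in\Gamma_1$.

Now assume there is a single $D_a$, and let $\varphi\in\operatorname{Mon}^2(Y)$. Take $u\in\mathcal D$ very general. After composing with an element of $\Gamma$, we have $u'=\varphi u\in\mathcal D$. By (F1), $\varphi$ comes from an isomorphism $Y_u\cong Y_{u'}$. By Lemma 2.2 this descends to $\bar X_u\cong\bar X_{u'}$, and gives a bimeromorphic map $X_u\dashrightarrow X_{u'}$. The resulting parallel transport operator preserves the Picard lattice $M$ and restricts to $\varphi$ on $L$. So $\varphi\in\Gamma$. ∎

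### 2.4. Isotropic classes

We recall the description of $M$ from [Ni1]. For each singular point of $S/G$, let $r_i$ be the order of its stabiliser. Let $g_i$ be a generator with eigenvalues $e^{\pm2\pi\sqrt{-1}/r_i}$. Then $A_R=\bigoplus\mathbb Z/r_i$, and $M/R$ is the code $\mathcal C=\{(\chi(g_i))_i:\chi\in\hat G\}$. Hence
$$\mathcal A=\Big\{(a_i):\prod g_i^{a_i}=1\Big\}\Big/\,\mathcal C,\qquad \nu(a)=\sum_i\frac{a_i(r_i-a_i)}{r_i}\quad(0\le a_i<r_i).$$
The associated bilinear form is $b(a,a')=-\sum a_ia_i'/r_i \bmod \mathbb Z$.

All roots of $M$ lie in $R$. So $O(M)$ acts on $\mathcal A$ through the signed permutations preserving $\mathcal C$. These are generated by exchanges of coordinates with the same $g_i$, and by the automorphisms of $G$ that preserve the list $(g_i^{\pm1})$. Listing the words $(a_i)$ modulo these operations gives the fourth column of Table 1.

For twelve groups we have $T=U\oplus T'$, where $T'$ is the transcendental lattice of a general elliptic K3 surface with torsion group $G$; see [GS]. In all cases $T$ is determined by its signature and by $\nu$, and $O(T)\to O(\mathcal A)$ is onto [Ni2, Theorem 1.14.2].

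**Table 1.** An entry $v\,(a,b,\dots)$ means that the elements with $\nu=v$ form orbits of sizes $a,b,\dots$. The last column is the number of families that Theorem 1.2 gives for $n=3$.

| $G$ | $r_i$ | $T'$ | orbits of $O(M)$ on $\mathcal A$ | $n=3$ |
|---|---|---|---|---|
| $C_2$ | $2^8$ | $U^2\oplus M$ | $0\,(1,35);\ 1\,(28)$ | 3 |
| $C_3$ | $3^6$ | $U\oplus U(3)\oplus A_2^2$ | $0\,(1,20);\ \frac23\,(30);\ \frac43\,(30)$ | 2 |
| $C_4$ | $4^42^2$ | $U\oplus U(4)\oplus A_1^2$ | $0\,(1,3,12);\ \frac12\,(12);\ 1\,(1,3,12);\ \frac32\,(8,12)$ | 6 |
| $C_5$ | $5^4$ | $U\oplus U(5)$ | $0\,(1,8);\ \frac25\,(4);\ \frac45\,(4);\ \frac65\,(4);\ \frac85\,(4)$ | 2 |
| $C_6$ | $6^23^22^2$ | $U\oplus U(6)$ | $0\,(1,2,4,8);\ \frac13\,(2);\ \frac23\,(2,4);\ 1\,(1,4);\ \frac43\,(2,4);\ \frac53\,(2)$ | 6 |
| $C_7$ | $7^3$ | $\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$ | $0\,(1);\ \frac27\,(2);\ \frac47\,(2);\ \frac87\,(2)$ | 1 |
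| $C_8$ | $8^2\,4\,2$ | $\langle2\rangle\oplus\langle4\rangle$ | $0\,(1);\ \frac14\,(2);\ \frac12\,(1);\ \frac34\,(2);\ 1\,(1);\ \frac32\,(1)$ | 3 |
| $C_2^2$ | $2^{12}$ | $U(2)^2\oplus A_1^4$ | $0\,(1,1,54);\ \frac12\,(64);\ 1\,(18,54);\ \frac32\,(64)$ | 5 |
| $C_2\times C_4$ | $4^42^4$ | $U(2)\oplus U(4)$ | $0\,(1,1,2,8,16);\ \frac12\,(4,4);\ 1\,(2,2,16);\ \frac32\,(4,4)$ | 8 |
| $C_2\times C_6$ | $6^32^3$ | $\langle2\rangle\oplus\langle6\rangle$ | $0\,(1,1);\ \frac16\,(2);\ \frac12\,(1);\ \frac23\,(2,2);\ \frac76\,(2);\ \frac32\,(1)$ | 2 |
| $C_3^2$ | $3^8$ | $U(3)^2$ | $0\,(1,32);\ \frac23\,(24);\ \frac43\,(8,16)$ | 2 |
| $C_4^2$ | $4^6$ | $\langle4\rangle^2$ | $0\,(1,1);\ \frac14\,(4);\ \frac12\,(4);\ 1\,(2);\ \frac54\,(4)$ | 4 |
| $C_2^3$ | $2^{14}$ | $T=U(2)^3\oplus A_1^2$ | $0\,(1,7,56);\ \frac12\,(56);\ 1\,(1,7,56);\ \frac32\,(16,56)$ | 4 |
| $C_2^4$ | $2^{15}$ | $T=U(2)^3\oplus A_1$ | $0\,(1,35);\ \frac12\,(28);\ 1\,(28);\ \frac32\,(1,35)$ | 2 |

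Two rows need a closer look.

**Lemma 2.4.** *Let $G=C_3^2$ or $C_4^2$, and let $\mu\in\mathcal A$. There is a reflection $\rho\in O(T')$ in a positive vector which fixes $\mu$ and acts on $\mathcal A$ as an element of $O(M)$.*

*Proof.* For $C_3^2$ the coordinates come in four pairs, and the words $(a_1,-a_1,\dots,a_4,-a_4)$ represent $\mathcal A\cong\mathbb F_3^4$. The group $O(M)$ acts by all signed permutations of the $a_i$. Two coordinates of $\mu$ agree up to sign. So $\mu$ is fixed by the reflection in an element of weight two, which has $\nu=\frac23$. Since $SL_2(\mathbb Z)\to SL_2(\mathbb F_3)$ is onto, this element is $w/3$ for some $w\in T'$ of square $6$. Take $\rho=s_w$.

For $C_4^2=\langle g,g'\rangle$, the relations $g\cdot g'^{\pm1}\cdot(gg'^{\pm1})^{-1}=1$ give an orthogonal basis $v_\pm$ of $\mathcal A$, with $\nu(v_\pm)=\frac14$. Inverting $g'$ exchanges $v_+$ and $v_-$. Exchanging $g$ and $g'$ fixes $v_+$ and negates $v_-$. So $O(M)$ and $O(T')$ have the same image, the dihedral group of order eight. Every element of $(\mathbb Z/4)^2$ is fixed by one of its reflections. ∎

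An isotropic ray in $L_{\mathbb Q}$ contains a unique vector $e$ that is primitive in $L^*$. We call $e+L\in A_L$ the *class* of the ray, and write it as $(\mu,k\delta/2m)$.

**Lemma 2.5.** *An element $(\mu,k\delta/2m)$ is the class of an isotropic ray if and only if $(\mu,k)$ is admissible. If $k=0$, the ray can be chosen in $T_{\mathbb Q}$.*

*Proof.* The congruence $\nu(\mu)\equiv k^2/2m$ says that the element is isotropic, which is necessary. If $T=U\oplus T'$, lift the element to $y\in(T'\oplus\mathbb Z\delta)^*$ and take $e_y$.

Otherwise $T=I(2)$, with $I=U^3\oplus\langle-1\rangle^2$ or $U^3\oplus\langle-1\rangle$. The signature of $I$ is congruent to $\operatorname{rk}M$ modulo $8$. We have $\mathcal A=I/2I$, and $\frac12\sum E_i$ corresponds to the characteristic vectors of $I$. The vector $w/2+k\delta/2m$ is isotropic when $w^2=k^2/m$ in $I$.

If $\mu=0$, then $k$ is even and every vector of the class lies in $2L^*$. If $w$ is characteristic, then $w^2\equiv\operatorname{rk}M \pmod 8$. In that case $k\equiv m\pmod2$, so $k^2/m$ modulo $8$ depends only on $k$ modulo $2m$. This proves necessity.

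Conversely, represent $\mu\ne0$ by a vector $w$ with coordinates $0$ and $1$. Then $w^2\equiv k^2/m\pmod4$.

- If some $U^3$-coordinate is $1$, add an even integer to the dual coordinate. This changes $w^2$ by any multiple of $4$.
- If not, add $2f_1+2tf_2$, which changes $w^2$ by $8t$. When $w$ is not characteristic, we can also change $w^2$ by $-4$, by replacing its zero $\langle-1\rangle$-coordinate by $2$.

In each case we reach a primitive $w$ with $w^2=k^2/m$. ∎

**Proposition 2.6.** *Two isotropic rays of $L_{\mathbb Q}$ are $\Gamma$-equivalent if and only if their classes are equivalent under $O(M)\times\{\pm1\}$.*

*Proof.* The lattice $T$ contains vectors of square $2$ and $-2$. Let $s_+,s_-\in\tilde O(L)$ be the corresponding reflections. Then $s_-\in\Gamma$, while $s_+$ reverses the orientation. Using $s_+$, $s_\delta$ and the surjectivity of $O(T)\to O(\mathcal A)$, we see that $\Gamma$ realises the whole action of $O(M)\times\{\pm1\}$ on $A_L$.

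It remains to compare isotropic vectors $e,e'$ that are primitive in $L^*$ and congruent modulo $L$. If $T=U\oplus T'$, we take $e=e_y$. For the other two groups, any vector of $L_{\mathbb Q}$ is orthogonal to a summand $U(2)^2$ of $U(2)^3$. We let $T'$ denote such a summand for $e$.

*Step 1: local equivalence.* Embed $L$ primitively in an even unimodular lattice $\Xi$, with complement $P$. Choose $z\in P^*$ with $e+z\in\Xi$. Then $e'+z\in\Xi$ too. The sublattices $P+\mathbb Z(e+z)$ and $P+\mathbb Z(e'+z)$ are primitive. The map which fixes $P$ and sends $e+z$ to $e'+z$ is an isometry between them.

By Witt's theorem over local rings [Kn, §4], an isometry between primitive submodules of an even unimodular $\mathbb Z_p$-lattice extends to the whole lattice. So for each prime $p$ there is $\varphi_p\in\tilde O(L_p)$ with $\varphi_pe=e'$.

*Step 2: the obstruction.* Let $\sigma$ be the pair consisting of determinant and spinor norm, normalised by $\sigma(s_a)=(-1,-a^2/2)$. Elements of $\tilde O(L_p)$ extend to $\Xi_p$, so $\sigma$ maps them into
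$$\Sigma_p=\{\pm1\}\times\mathbb Z_p^\times/(\mathbb Z_p^\times)^2 .$$
Let $\Sigma_p(e)$ be the image of the stabiliser of $e$ in $\tilde O(L_p)$. Put
$$o(e')=(\sigma(\varphi_p))_p\in\mathcal E=\prod_p\Sigma_p/\Sigma_p(e).$$
For $\psi\in\tilde O(L)$ we have $o(\psi e')=\sigma(\psi)\,o(e')$.

Suppose $o(e')=1$. Then we may choose every $\varphi_p$ in the image of the spin group. The space $e^\perp/e$ is indefinite of rank at least three, so its rotations have all rational spinor norms. With Witt's theorem over $\mathbb Q$, this gives $\varphi_0\in\operatorname{Spin}(L_{\mathbb Q})$ with $\varphi_0e=e'$.

The stabiliser of $e$ in the spin group is the semidirect product of $\operatorname{Spin}(e^\perp/e)$ and a vector group. It satisfies strong approximation [PR, Theorem 7.12]. Its finite adelic points $v$ with $\varphi_0v\in\prod_p\tilde O(L_p)$ form a nonempty open set, which therefore contains a rational point $v$. The isometry $\varphi_0v$ lies in $\tilde O(L)\cap O^+(L)\subset\Gamma$ and sends $e$ to $e'$.

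*Step 3: removing the obstruction.* We have $\Sigma_p(e)\supset\sigma(\tilde O(T'_p))$. This is clear when $T'\perp e$. When $e=e_y$ and $\psi\in\tilde O(T'_p)$, the isometry $t_{y-\psi y}\psi$ fixes $e$.

In particular $(-1,-a^2/2)\in\Sigma_p(e)$ whenever $a\in T'_p$ and $a^2/2$ is a unit. If $T'_p$ has a unimodular summand of rank at least two, all units occur, and $\Sigma_p(e)=\Sigma_p$. By Table 1, the remaining cases are these.

- $C_7$ at $p=7$, and $C_2\times C_6$ at $p=3$. Here $(-1,-1)\in\Sigma_p(e)$, and $-1$ is not a square.
- $C_2\times C_6$ at $p=2$. The form $x^2+3y^2$ represents $1,3,7,13$, so $\Sigma_2(e)=\Sigma_2$.
- $C_8$ at $p=2$. Here $(-1,-1)$ and $(-1,-3)$ lie in $\Sigma_2(e)$.
- $C_2^2$, $C_2\times C_4$, $C_2^3$, $C_2^4$ at $p=2$. The isometries $\operatorname{diag}(t,t^{-1})$ of $U(2)_2$ give $(1,t)\in\Sigma_2(e)$ for every unit $t$.
- $C_3^2$ at $p=3$, and $C_4^2$ at $p=2$. For $C_4^2$, rotation of $T'_2\cong\mathbb Z_2[i]$ by $(1+2i)/(1-2i)\equiv1\pmod4$ gives $(1,5)\in\Sigma_2(e)$.

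Except in the last item, $\mathcal E$ is generated by $\sigma(s_-)=(-1,1)$, and Step 2 finishes the proof.

In the last item, $\mathcal E$ is generated by $\sigma(s_-)$ and $\sigma(s_+)=(-1,-1)$. So $e'$ is $\Gamma$-equivalent to $e$ or to $s_+e$. With $\rho$ as in Lemma 2.4, the isometry $s_+t_{y-\rho y}\rho$ lies in $\Gamma$ and sends $e$ to $s_+e$. ∎

## 3. Classification of fibrations

By (F5), the families of fibrations inject into the set of $\operatorname{Mon}^2(Y)$-orbits of isotropic rays. We have to determine these orbits and to realise each of them.

### 3.1. Fibrations coming from the smooth manifold

**Lemma 3.1.** *Let $\ell\in L$ be primitive and isotropic, and let $u\in\mathcal D\cap\ell^\perp$. Suppose that $\ell$ lies in the closed positive cone of $X_u$ and is orthogonal to $\operatorname{Pic}X_u$. Then $\ell$ defines lagrangian fibrations on $X_u$, $\bar X_u$, $Y'_u$ and $Y_u$. Every $\Gamma$-orbit of primitive isotropic vectors contains such an $\ell$, with $u$ very general in $\ell^\perp$.*

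*Proof.* The class $\ell$ has degree zero on all curves of $X_u$, so it is nef by [Hu]. By (F8) it is semiample. Semiampleness descends to $\bar X_u$ and pulls back to $Y'_u$ and $Y_u$.

For the last claim, take a very general period in the component of $\ell^\perp$ where $\ell$ lies in the closed positive cone. It is irrational, so by (F4) an element of $\Gamma$ moves it into $\mathcal D$. After replacing $\ell$ by its image, the Picard lattice is the saturation of $M+\mathbb Z\ell$, which is orthogonal to $\ell$. ∎

*Proof of Theorem 1.2.* By Proposition 2.3 and Lemma 3.1, the families correspond to the $\Gamma$-orbits of isotropic rays in $L_{\mathbb Q}$. By Lemma 2.5 and Proposition 2.6, these correspond to the admissible pairs $([\mu],k)$ with $k\in(\mathbb Z/2m)/\pm1$. The integers $0\le k\le m$ represent this quotient. The claim about $k=0$ follows from Lemma 2.5 and Example 2.1. ∎

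### 3.2. Fourfolds with a cyclic group of even order

In this section $n=2$ and $G$ is $C_2$, $C_4$, $C_6$ or $C_8$. There are two divisors $D_0,D_1$, where $D_0$ lies over the diagonal. They are orthogonal, a generator of $G$ exchanges them, and $D_0+D_1=2\delta$. So $D_a^2=-4$. Put
$$\gamma=\tfrac12(D_0-D_1),\qquad\Lambda=T\oplus\mathbb Z\delta\oplus\mathbb Z\gamma,\qquad c=\tfrac12D_0\in A_\Lambda .$$

**Lemma 3.2.** *The group $\operatorname{Mon}^2(Y)$ preserves $\Lambda$ and fixes $c$. It contains:*

1. *the group $\Gamma$, acting trivially on $\gamma$, and the exchange of $\delta$ and $\gamma$;*
2. *the transvections $t_z$ for all $z\in U^\perp\subset\Lambda$;*
3. *the reflection in $\frac12(\ell-D_0)$, for each primitive isotropic $\ell\in T$ of divisibility two.*

*Proof.* We have $Y_{\rm reg}\setminus(D_0\cup D_1)=Z_{\rm reg}$. The kernel of $H^2(Y_{\rm reg},\mathbb Z)\to H^2(Z_{\rm reg},\mathbb Z)$ is spanned by the $D_a$. The target has torsion subgroup $\operatorname{Hom}(\mathcal G,\mathbb C^*)=C_2^2$. Modulo torsion it embeds in $T^*$, by (2).

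Two characters of $\mathcal G$ define double covers branched along $D_0$ alone and along $D_1$ alone, so each $D_a/2$ is integral. The classes pulled back from $H^2(\tilde S,\mathbb Z)\subset H^2(X,\mathbb Z)$ fill $T^*$. Hence, modulo torsion,
$$H^2(Y_{\rm reg},\mathbb Z)=T^*\oplus\mathbb Z\tfrac{D_0}2\oplus\mathbb Z\tfrac{D_1}2 .$$
Monodromy preserves this lattice and its dual $T\oplus\langle-1\rangle^2$. The even vectors of the dual form $\Lambda$, and the odd ones form the coset $c$.

By (F3), a generator of $G$ gives the monodromy operator $s_\gamma$. The monodromy operator $s_{D_1}$ exchanges $\delta$ and $\gamma$. Together with Proposition 2.3 this proves (1). The group $\Gamma$ contains $t_z$ for $z\in T'\oplus\mathbb Z\delta$, and $t_\gamma$ is conjugate to $t_\delta$. This proves (2).

For (3), deform $(S,G)$ to a projective pair on which $\ell$ defines a genus one fibration. Then $G$ acts on the base through $C_2$. The divisor $S\times_{\mathbb P^1}S\subset S^2$ is prime and $\mathcal G$-invariant, of class $\ell/2$. It contains the graph of $g$ exactly when $g\in G^2$, and then with multiplicity one. So it defines a prime divisor on $Y$ of class $\frac12(\ell-D_0)$ and square $-1$. Now apply (F3). ∎

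We define the class of an isotropic ray in $A_\Lambda$ as before.

**Lemma 3.3.** *Isotropic rays of $\Lambda_{\mathbb Q}$ with the same class are monodromy equivalent.*

*Proof.* We use only the $t_z$ and the exchange of $f_1$ and $f_2$, which lies in $\Gamma$. If $G\ne C_8$, then $T'\supset U$, and the claim is Eichler's criterion [GHS, Proposition 3.3].

For $C_8$ we have $\Lambda=U\oplus K$ with $K=\langle2\rangle\oplus\langle4\rangle\oplus\langle-2\rangle^2$. Let $e\in\Lambda^*$ be primitive and isotropic. Move it so that $\beta=(e,f_2)$ is nonzero with $|\beta|$ minimal, and write $e=\beta e_w$. Transvections translate $w$ by $K$, and the exchange replaces $\beta$ by $-\beta w^2/2$. So no $w'\in w+K$ satisfies $0<|w'^2|<2$.

Choose $w$ with coordinates $|w_i|\le\frac12$. Then $|w^2|<2$, so $w^2=0$. Shifting a coordinate with coefficient $\pm2$ by one, towards and past zero, gives the square $\pm2(1-2|w_i|)$. So these three coordinates lie in $\frac12\mathbb Z$. Since $w^2=0$, so does the remaining one. Thus $e_w\in\Lambda^*$ and $\beta=\pm1$.

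Each of the four isotropic cosets of $K$ in $K^*$ contains a vector of square $2$:
$$(1,0,0,0),\quad(\tfrac12,1,\tfrac12,1),\quad(\tfrac12,1,1,\tfrac12),\quad(1,\tfrac12,\tfrac12,\tfrac12).$$
So we can replace $\beta=-1$ by $\beta=1$. Then $e=e_w$, and the class of $e$ determines $w$ modulo $K$. ∎

*Proof of Theorem 1.3.* For odd order, apply Theorem 1.2 and Table 1: the value $\nu=\frac12$ does not occur, so $k=0$. Now let $|G|$ be even.

*Upper bound.* Up to Lemma 3.2(1), the isotropic classes are the pairs $([\mu],\xi)$ with
$$(\nu(\mu),\xi)=(0,0),\qquad(\tfrac12,\tfrac\delta2),\qquad(1,c).$$
Each is the class of a vector $e_y$. Let $\lambda\in\mathcal A$ be isotropic of order two. By Lemma 2.5 it equals $\ell/2$ for some $\ell$ as in Lemma 3.2(3). If $b(\mu,\lambda)=\frac12$, the corresponding reflection sends $(\mu,c)$ to $(\mu+\lambda,0)$.

For $C_2$ and $C_6$, the $2$-part of $\mathcal A$ is generated by isotropic elements of order two. So every class with $\xi=c$ is equivalent to one with $\xi=0$. This leaves two and four classes. For $C_8$ there are three classes, one for each $\xi$.

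For $C_4$, the orbits with $\nu=1$ are represented by $(0000;11)$, $(2020;11)$ and $(1320;10)$. The last is removed by $\lambda=(2020;00)$. This leaves six classes:
$$0,\qquad\big((2200;00),0\big),\qquad\big((1100;10),0\big),\qquad\big((1300;11),\tfrac\delta2\big),$$
$$x_5=\big((0000;11),c\big),\qquad x_6=\big((2020;11),c\big).$$

*The classes are inequivalent.* By Lemma 3.2, the order of a class $x$, the value $b(x,c)$, and whether $x\in2A_\Lambda$ are monodromy invariants. They separate all the classes above except $x_5$ and $x_6$.

Up to $O(M)$, the isotropic elements of order four in $c^\perp$ are $((1100;10),0)$ and $((1320;10),c)$. The class $x_5$ is fixed by $O(M)$ and is orthogonal to neither. The class $x_6$ is orthogonal to the first. So $x_5$ and $x_6$ are inequivalent.

*Existence.* Classes with $\xi\neq c$ have representatives in $L_{\mathbb Q}$, so Lemma 3.1 realises them. By Example 2.1, the families induced by genus one fibrations are those with $\xi=0$.

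Let $\xi=c$, so that $G=C_4$ or $C_8$. Choose a representative $e$ orthogonal to $D_1$. Use the subscript $1$ for the objects of Section 2.2 attached to $G_1=G^2$. The group $\mathcal G/\mathcal G_1=C_2$ acts on $Y'_1$. The quotient $W$ is crepant over $Z$ and extracts only $D_0$. By (F3) we may take $Y$ to be a terminalisation of $W$. Then $H^2(W,\mathbb Q)=D_1^\perp$, and this space pulls back into $L_{1,\mathbb Q}$.

By (F2), both $Y\to W$ and the double cover $Y_1'\to W$ follow the small deformations $W_u$. By the local Torelli theorem, the deformed cover is $Y'_{1,u}$. Using (F4), move $e$ by a monodromy operator fixing $D_1$, so that some such $u$ is very general in $e^\perp\cap D_1^\perp$ and $e$ lies in the closed positive cone. Since $e\in e^\perp\cap D_1^\perp$, the class $e$ is orthogonal to $\operatorname{Pic}X_{1,u}$. By Lemma 3.1 it is semiample on $Y'_{1,u}$, hence on $W_u$ and on $Y_u$. ∎

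### 3.3. Consequences of the classification

*Proof of Theorem 1.4.* The base and the polarisation type are constant in a family. So we work with $\ell$ and a very general $u$ as in Lemma 3.1. Let $\pi:X_u\to\mathbb P^n$ and $Y_u\to B$ be the fibrations. The finite map $B\to\mathbb P^n$ is Galois, and its group is a quotient of $G$.

The class $(\mu,k\delta/2m)$ is represented by $\ell/(dh)$. It follows that
$$N=\operatorname{Pic}X_u=M+\mathbb Z(\ell/h+y),$$
where $y\in M^*$ represents $d\mu$. Call a class of $N$ *positive* if its coefficient of $\ell$ is positive.

Every nonzero word with $\prod g_i^{a_i}=1$ has at least two nonzero entries. So $M^*$ has no vector of square $-\frac12$, and every $(-2)$-class of $N$ has divisibility one in $H^2(X_u,\mathbb Z)$. Apply (F7) with a Kähler class close to the pull-back of a Kähler class of $\bar X_u$. It shows that every positive $(-2)$-class of $N$ is effective.

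*The degree of $B\to\mathbb P^n$ divides $h$.* Let $\Delta$ be a component of the branch divisor, with index $r>1$. Since $Y_u\to\bar X_u$ is quasi-étale,
$$\pi^*\Delta=rF+\sum a_iE_i$$
with $F$ effective and $a_i\ge0$. If all $a_i$ vanished, the class of $F$ would be an integral multiple of the primitive class $\ell$. Then $F$ would be a pull-back, and $\Delta$ would not be reduced. So $\Delta=\pi(E_i)$ for some $i$.

As $\ell-E_i$ is effective, $\Delta$ is a hyperplane. Thus $F\equiv\ell/r$ modulo $M_{\mathbb Q}$, and $r\mid h$. The Galois group is cyclic and is generated by its inertia groups, so its order divides $h$.

*Identifying $B$.* We may assume $h>1$. The element $d\mu$ is isotropic. By Lemma 2.5 and Example 2.1, there is a deformation $(S',G)$ with a genus one fibration of this class, and an isometry $\operatorname{Pic}\tilde S'\cong N$ which fixes $M$ and sends the fibre class to $\ell$.

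By (2), $G$ acts on the base of $S'\to\mathbb P^1$ through $C_h$. The two fixed points give fibres of $\tilde S'$ of the form
$$\ell=hF_j+\sum_i a_{ij}E_i,\qquad a_{ij}\ge0,\quad j=0,1,$$
where $F_j$ contains no $E_i$. Each $F_j$ generates $N/M$, so it is a single curve. It is a $(-2)$-curve because $\ell$ is primitive. The class $F_0-F_1$ has order $h$ in $N/R$, because it corresponds to the character by which $G$ acts on the coordinate of $\mathbb P^1$.

The classes $F_j$ are effective on $X_u$. So the same expressions are the pull-backs of two hyperplanes $\{x_j=0\}$, which are distinct since $F_0-F_1\notin R$. On $\bar X_u$ the divisor of $x_0/x_1$ is divisible by $h$. Extracting an $h$-th root gives a cyclic quasi-étale cover of $\bar X_u$, which $Y_u$ dominates. Hence $B\to\mathbb P^n$ factors through the cover
$$\mathbb P(1,1,h,\dots,h)\to\mathbb P^n,\qquad[v_0:v_1:x_2:\dots:x_n]\mapsto[v_0^h:v_1^h:x_2:\dots:x_n]$$
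of degree $h$. By the bound on the degree, $B=\mathbb P(1,1,h,\dots,h)$.

The general fibre of $Y_u\to B$ is now a cyclic étale cover of degree $|G|/h$ of a fibre of $\pi$. By (F8) the latter is principally polarised. The pull-back of this polarisation has type $(1,\dots,1,|G|/h)$. ∎

Nikulin orbifolds can also be defined as terminalised quotients by an involution. The classification extends to this second generalisation.

**Corollary 3.4.** *Let $n\ge3$, and let $\iota$ be the involution of $S^{[n]}$ induced by a symplectic involution of $S$. The number of families of lagrangian fibrations on deformations of $S^{[n]}/\iota$ is given by* (1).

*Proof.* The fixed locus has codimension at least four [KMO], so the quotient is $\mathbb Q$-factorial and terminal. Now put $X=S^{[n]}$, let $M=E_8(2)$ be the anti-invariant lattice, and let $T=U^3\oplus E_8(2)$. Define $L$ and $\Gamma$ as before. The small deformations of the quotient are the $X_u/\iota$, for $u$ in an open set $\mathcal D$ of the period domain of $L$.

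For very general $u$ we have $\operatorname{Pic}X_u=M$, which is orthogonal to an invariant Kähler class. So $X_u$ has no curves, and its Kähler cone is the positive cone.

Let $\varphi\in O(L_{\mathbb Q})$ with $\varphi u\in\mathcal D$. By (F6), $\varphi\in\Gamma$ if and only if $\varphi$ comes from an isomorphism $X_u\cong X_{\varphi u}$. Such an isomorphism commutes with $\iota$, because automorphisms act faithfully on $H^2$. Conversely, an isomorphism of the quotients lifts to the universal quasi-étale covers. By (F1), $\varphi$ therefore lies in $\Gamma$ if and only if it is a monodromy operator of $X/\iota$. Applying (F4) to the intersection of these two arithmetic groups shows that they are equal.

The proofs of Lemma 2.5, Proposition 2.6 and Lemma 3.1 apply with $T'=U^2\oplus E_8(2)$. The Weyl group of $E_8$ has three orbits on $E_8/2E_8$, with $\nu=0,0,1$. These are the values for $C_2$ in Table 1.

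It remains to count the $k$ with $0\le k\le m=j^2m_0$. We have $k^2/2m\equiv0 \pmod 2$ exactly for $k=2jm_0t$ with $0\le t\le j/2$. We have $k^2/2m\equiv1 \pmod 2$ exactly when $m_0$ is even and $k=jm_0t$ with $t\le j$ odd. This gives (1), both here and in Theorem 1.2. ∎
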